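\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[A short proof of stable blow up]{A short proof of stable blow up for the 1-corotational energy critical harmonic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rapha\"el and Schweyer on the 1-corotational harmonic heat flow from $\RR^2$ into a compact surface of revolution. For an open set of data, which may be taken arbitrarily close in energy to the ground state, one bubble concentrates in finite time at the scale $c(T-t)/|\log(T-t)|^2$, and the map left behind belongs to $\dot H^2$. We divide the Bogomolny defect $\pa_ru-g(u)/r$ by the explicit zero mode of the conjugate Hamiltonian. The quotient gives the speed of concentration exactly, and it is controlled by explicit barriers. The proof uses no approximate solution, no orthogonality condition and no coercivity estimate.
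\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $M\subset\RR^3$ be a smooth compact embedded surface. The harmonic heat flow for maps $v(t):\RR^2\to M$ reads
\begin{equation}\label{flow}
\pa_tv=\mathbb P_{T_vM}(\Delta v)=\Delta v+A(v)(\nabla v,\nabla v),\qquad v_{|t=0}=v_0,
\end{equation}
where $\mathbb P$ is the orthogonal projection and $A$ is, up to sign, the second fundamental form of $M$. The energy $\int|\nabla v|^2$ does not increase, and both the equation and the energy are unchanged by the scaling $v\mapsto v(\mu^2t,\mu x)$. Since the work of Struwe \cite{Struwe}, singularities of the two dimensional flow are known to form through the concentration of harmonic maps. We are concerned with the speed of this concentration.

\subsection{Corotational flows}

From now on $M$ is a surface of revolution. Its meridian section is the closed curve $u\mapsto(g(u),z(u))$, where
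\begin{equation}\label{H}
\left\{\begin{array}{l}
g,z\in\cC^\infty(\RR)\ \text{are $2\pi$ periodic},\quad g\ \text{is odd},\quad z\ \text{is even},\\
(g')^2+(z')^2=1,\quad g>0\ \text{on}\ (0,\pi),\quad g'(0)=1,\quad g'(\pi)=-1.
\end{array}\right.
\end{equation}
A map is 1-corotational with profile $u$ if, in polar coordinates,
\begin{equation}\label{corot}
v=\big(g(u(r))\cos\theta,\ g(u(r))\sin\theta,\ z(u(r))\big),\qquad u(0)=0,\quad u(+\infty)=\pi.
\end{equation}
For such maps \eqref{flow} becomes
\begin{equation}\label{equ}
\pa_tu=\pa_r^2u+\frac{\pa_ru}{r}-\frac{f(u)}{r^2},\qquad f=gg'.
\end{equation}
The ground state $\cQ$ is the harmonic map whose profile $Q$ solves $rQ'=g(Q)$. It is unique up to scaling, and $Q(r)=2\arctan r$ when $M=\mathbb S^2$.

For $M=\mathbb S^2$, finite time blow up was obtained by comparison arguments by Chang, Ding and Ye \cite{CDY} on the disc. Guan, Gustafson and Tsai \cite{GGT} obtained it on the plane with almost minimal energy. Van den Berg, Hulshof and King \cite{BHK} predicted by matched asymptotics that the generic size of the bubble is $(T-t)/|\log(T-t)|^2$, and Angenent, Hulshof and Matano \cite{AHM} proved the upper bound $o(T-t)$ with the maximum principle. The predicted law and its stability were established by Rapha\"el and Schweyer \cite{RS} for all targets \eqref{H}, using the energy method of \cite{RR}. The same authors constructed the other quantized rates in \cite{RS2}. D\'avila, del Pino and Wei \cite{DPW} then obtained the generic law without symmetry, for $M=\mathbb S^2$, by a gluing method. We also mention, for the sphere, the bubble decomposition of Jendrej and Lawrie \cite{JL} and the exclusion of bubble trees by Kim \cite{Kim}. These two results hold for all finite energy corotational data, and do not determine the speed.

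\subsection{Statement of the result}

Let $X$ be the set of maps \eqref{corot} such that $v-\cQ\in\dot H^1\cap\dot H^4$, with the corresponding distance $\|\nabla(v-v')\|_{H^3}$. Our purpose is a new proof of the following result, which is \cite[Theorem 1.1]{RS}.

\begin{theorem}[Stable blow up, Rapha\"el--Schweyer]\label{main}
Assume \eqref{H}. There is a nonempty open set $\mathcal O\subset X$ such that, for $v_0\in\mathcal O$, the solution $v\in\cC([0,T),X)$ of \eqref{flow} blows up at a finite time $T$ and has the following properties.

\noindent{\em (i) Concentration of one bubble}: for some $v^*\in\dot H^1$ and $\lambda\in\cC^1([0,T),\RR_+^*)$,
\begin{equation}\label{conv}
\Big\|v(t)-\cQ\Big(\frac{\cdot}{\lambda(t)}\Big)-v^*\Big\|_{\dot H^1}\to0\quad\text{as}\quad t\to T.
\end{equation}
{\em (ii) Blow up speed}: for some $\kappa=\kappa(v_0)>0$,
\begin{equation}\label{speed}
\lambda(t)=\kappa\,(1+o(1))\frac{T-t}{|\log(T-t)|^2}\quad\text{as}\quad t\to T.
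\end{equation}
{\em (iii) Regularity of the limit}: $v^*\in\dot H^2$.

\noindent Moreover, $\mathcal O$ can be chosen inside any $\dot H^1$ neighborhood of $\cQ$, and containing a map with $v_0-\cQ\in\cC_c^\infty$.
\end{theorem}

{\it Comments on the result:}

\medskip
{\it 1. The method}. We define the scale by $\pa_ru(t,0)=Q'(0)/\lambda(t)$, set $L=|\log\lambda|$, and introduce a function $h$ through
\[
\pa_ru-\frac{g(u)}r=\frac1{L^2}\,\phi\Big(\frac r\lambda\Big)\,h(t,r),
\]
where $\phi(y)\sim2\log y$ is the explicit function \eqref{defphi}. Then $L^2\lambda_t=-h(t,0)$ exactly, so \eqref{speed} follows if $h(t,0)$ has a positive limit. The function $h$ solves a drift diffusion equation whose potential is essentially
\[
L_t\Big(\frac2L-\frac1{\log(r/\lambda)}\Big).
\]
At the parabolic scale $r\sim\sqrt{T-t}$ we have $\log(r/\lambda)=L/2+O(\log L)$. The two terms therefore cancel, up to an error which is integrable in time. This cancellation selects the exponent $2$ in \eqref{speed}. A barrier then keeps $h$ near $1$, and the Liouville theorem for the heat equation forces $h(t,0)$ to converge.

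\medskip
{\it 2. Comparison with earlier proofs}. The proof in \cite{RS} rests on a third order approximate profile, two modulation parameters, the coercivity of iterated Hamiltonians and a Lyapunov functional at the $H^4$ level. The proof in \cite{DPW} rests on linear theories for an inner and an outer problem, and on a nonlocal equation for the scale. None of these is needed here. We only quote the local Cauchy theory and textbook facts on linear parabolic equations, see Appendix \ref{app}. On the other hand, our argument relies on the maximum principle and is tied to the scalar equation \eqref{equ}, whereas those methods are designed to reach systems.

\medskip
{\it 3. Origin of the ingredients}. The Bogomolny defect is used as an unknown for this flow in \cite{GGT}, \cite{GNT}. The conjugate Hamiltonian is central in \cite{RSt}, \cite{RR}, \cite{RS}. Its zero mode $\phi$ is written down in \cite{RS} as an obstruction to coercivity, and our example of initial data uses the first corrector $T_1$ of that paper. Division by a positive solution is a classical device \cite{PW}. In blow up theory, the maximum principle for a first order expression in $u$ is familiar from \cite{FM}, and rescaling followed by a Liouville theorem from \cite{GK}. What we add is the normalization $h$, the above cancellation, and the barriers which exploit it.

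\medskip
{\bf Notations:} We write $\Lambda=y\pa_y$, $\cQ_\lambda=\cQ(\cdot/\lambda)$, and $\Delta=\pa_r^2+r^{-1}\pa_r$ on radial functions. We fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$. The space $\cC^m_b$ consists of functions whose derivatives up to order $m$ are bounded and uniformly continuous, and $\cC_b^\infty=\bigcap_m\cC_b^m$. The constants $C$, $C_i$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $M$, unless a compact set has been fixed. In particular they do not depend on the small number $\lambda^*>0$ below, which is chosen last.

\section{The normalized Bogomolny defect}

This section contains all the algebra of the proof. For a profile $u$ we set
\begin{equation}\label{defq}
q=\pa_ru-\frac{g(u)}r,\qquad U=\frac{W(u)}{r^2}-\frac{g''(u)}{r}\,q,\qquad\text{where}\quad W=(1+g')^2-gg''.
\end{equation}
Direct differentiation gives the two identities
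\begin{gather}
\label{fact1}\Delta u-\frac{f(u)}{r^2}=\Big(\pa_r+\frac{1+g'(u)}r\Big)q,\\
\label{fact2}\Big(\pa_r-\frac{g'(u)}r\Big)\Big(\pa_r+\frac{1+g'(u)}r\Big)=\Delta-U.
\end{gather}

\subsection{The harmonic map and the zero mode}

The function $1/g(u)-1/u$ is smooth and odd near $0$. Hence $yQ'=g(Q)$ integrates near $0$ to $y=Qe^{E(Q)}$ with $E$ smooth and even, so that $Q$ extends to a smooth odd function with $Q'(0)>0$. The same argument applies to $g(\pi-\cdot)$ and $\pi-Q(1/y)$. We may thus fix the scale of $Q$ so that, with $Z=g'(Q)$ and as $y\to+\infty$,
\begin{equation}\label{Qinf}
Q=\pi-\frac2y+O(y^{-3}),\qquad\Lambda Q=\frac2y+O(y^{-3}),\qquad 1+Z=O(y^{-2}).
\end{equation}
We define
\begin{equation}\label{defphi}
\phi(y)=\frac1{y\Lambda Q(y)}\int_0^y(\Lambda Q(x))^2x\,dx,\qquad\omega=\frac{\Lambda\phi}{\phi},
\end{equation}
and we let $\psi$ be given by
\[
\psi(0)=0,\qquad\psi'(y)=\frac1{y\phi(y)^2}\int_0^y\phi(x)^2dx.
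\]

\begin{lemma}[Properties of $\phi$ and $\psi$]\label{lemphi}
The function $\phi$ is smooth, even, positive for $y>0$, and
\begin{equation}\label{phi}
\Delta\phi=\frac{W(Q)}{y^2}\phi,\qquad
\phi(y)=\begin{cases}\frac14Q'(0)y^2+O(y^4)&\text{as } y\to0,\\ 2\log y+O(1)&\text{as } y\to+\infty.\end{cases}
\end{equation}
The function $\omega$ is bounded, and
\begin{equation}\label{omega}
\omega(y)=\frac1{\log y}+O\Big(\frac1{(\log y)^2}\Big)\quad\text{as } y\to+\infty.
\end{equation}
The function $\psi$ is smooth on $[0,+\infty)$, and
\begin{equation}\label{psi}
\psi''+\frac{1+2\omega}y\psi'=\frac1y,\qquad 1\lesssim\psi'\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By definition $\phi'+(1+Z)\phi/y=\Lambda Q$, while $(\pa_y-Z/y)\Lambda Q=0$. The equation for $\phi$ thus follows from \eqref{fact2} with $u=Q$, for which $q=0$. The parity and the expansions of $\phi$ follow from those of $Q$. At infinity $\Lambda\phi=y\Lambda Q-(1+Z)\phi=2+O(y^{-2}\log y)$, which gives \eqref{omega}, and $\omega(0)=2$. Finally, the equation in \eqref{psi} is $(y\phi^2\psi')'=\phi^2$, and the positive function $\psi'$ tends to $1/5$ at $0$ and to $1$ at infinity.
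\end{proof}

\subsection{The cancellation at the parabolic scale}

For $0<\lambda<1$ we use throughout the variables
\begin{equation}\label{var}
L=|\log\lambda|,\qquad\sigma=\lambda L^2,\qquad y=\frac r\lambda,\qquad\rho=\frac r{\sqrt\sigma}.
\end{equation}
The quantity $\sigma$ will turn out to be comparable to $T-t$. We take $\lambda^*$ so small that
\begin{equation}\label{small}
L\ge10\quad\text{and}\quad\sigma L^3\le1\qquad\text{for}\quad\lambda\le\lambda^*.
\end{equation}

\begin{lemma}[Cancellation]\label{lemcanc}
For $\lambda^*$ small, $\lambda\le\lambda^*$ and $r>0$,
\begin{gather}
\label{canc}\Big|\frac2L-\omega(y)\Big|\lesssim L^{-3/2}\Big(\frac1\rho+\rho\Big),\\
\label{phiL}\phi(y)\lesssim L(1+\rho),\qquad\text{and}\qquad\phi(y)\ge L\quad\text{if}\quad\rho\ge1.
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{var},
\begin{equation}\label{logy}
\log y=\frac L2+d,\qquad d=\log L+\log\rho.
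\end{equation}
Together with \eqref{phi} this gives \eqref{phiL}. The left hand side of \eqref{canc} is $O((1+d^2)/L^2)$: use \eqref{omega} if $|d|\le L/4$, and the boundedness of $\omega$ otherwise. It remains to note that $1+d^2\lesssim L^{1/2}(\rho^{-1}+\rho)$.
\end{proof}

\subsection{Equation for the normalized defect}

Let $v\in X\cap\cC_b^\infty$. Its profile $u$ extends to a smooth odd function, by Lemma \ref{cauchy}. When $\pa_ru(0)>Q'(0)$ we define $\lambda\in(0,1)$, $\e$ and $h$ by
\begin{equation}\label{defh}
\pa_ru(0)=\frac{Q'(0)}\lambda,\qquad u=Q(y)+\e,\qquad q=\frac{\phi(y)}{L^2}\,h.
\end{equation}
Since $q$ is smooth, even and zero at the origin, \eqref{phi} shows that $h$ is a smooth even function of $r$. Differentiating \eqref{corot} and using $|\pa_r[Q(y)]|\lesssim1/r$, we also find
\begin{equation}\label{grad}
|\nabla(v-\cQ_\lambda)|\lesssim|\pa_r\e|+\frac{|\e|}r.
\end{equation}

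\begin{lemma}[Evolution equations]\label{lemeq}
Let $v$ be the solution with data in $X\cap\cC_b^\infty$. As long as $\lambda$ is defined, set
\[
\cP=\pa_t-\pa_r^2-\frac{1+2\omega(y)}r\,\pa_r.
\]
Then, for $r>0$,
\begin{gather}
\label{eqq}\pa_tq=\Delta q-Uq,\\
\label{eqh}\cP h=\Big[L_t\Big(\frac2L-\omega(y)\Big)+\frac{W(Q(y))-W(u)}{r^2}+\frac{g''(u)}rq\Big]h,
\end{gather}
and
\begin{equation}\label{mod}
\lambda_t=-\frac{h(t,0)}{L^2},\qquad L_t=\frac{h(t,0)}\sigma,\qquad\sigma_t=-h(t,0)\Big(1-\frac2L\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\pa_tq=(\pa_r-g'(u)/r)\pa_tu$, so \eqref{eqq} follows from \eqref{equ}, \eqref{fact1} and \eqref{fact2}. Since $\pa_t\log y=L_t$, we get from \eqref{defh} and \eqref{phi}
\begin{align*}
\pa_tq&=\frac{\phi}{L^2}\Big[\pa_th+L_t\Big(\omega-\frac2L\Big)h\Big],\\
\Delta q&=\frac{\phi}{L^2}\Big[\pa_r^2h+\frac{1+2\omega}r\pa_rh+\frac{W(Q(y))}{r^2}h\Big],
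\end{align*}
and \eqref{eqh} follows. Near the origin $q=\frac14Q'(0)h(t,0)L^{-2}\lambda^{-2}r^2+\dots$, so \eqref{equ} and \eqref{fact1} give $\pa_t\pa_ru(t,0)=Q'(0)h(t,0)L^{-2}\lambda^{-2}$. By \eqref{defh} the left hand side is $-Q'(0)\lambda_t\lambda^{-2}$. This is the first identity in \eqref{mod}, and the other two follow from \eqref{var}.
\end{proof}

\section{The trapped regime}

We now describe the initial data, and prove two comparison estimates under a bootstrap assumption.

\subsection{Admissible data and bootstrap bounds}

We call $v_0\in X\cap\cC_b^\infty$ \emph{admissible} if the quantities \eqref{defq}, \eqref{defh} attached to it satisfy
\begin{equation}\label{adm}
0<\lambda<\lambda^*,\qquad\sup_{r\ge0}|q|<\frac14,\qquad\sup_{0\le r\le1}|h-1|<\frac14.
\end{equation}
The corresponding solution is \emph{trapped} on $[0,t_1]\subset[0,T)$ if, for $t\in[0,t_1]$ and $r\ge0$,
\begin{equation}\label{boot}
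0<\lambda\le\lambda^*,\qquad|q|\le1,\qquad|h-1|\le\frac12+\rho.
\end{equation}

\begin{proposition}[Bootstrap]\label{propboot}
If $\lambda^*$ is small enough, a solution with admissible data satisfies on its whole interval of existence
\begin{equation}\label{improved}
0<\lambda\le\lambda(0),\qquad|q|\le\frac12,\qquad|h-1|\le\frac13+\min\Big\{\frac34\rho,\ CL^{-3/2}\rho^2\Big\}.
\end{equation}
\end{proposition}

The proof is given in Section \ref{closing}. In the rest of the present section, the solution is assumed to be trapped on $[0,t_1]$. Then $\frac12\le h(t,0)\le\frac32$, and \eqref{mod} gives
\begin{equation}\label{rates}
\frac1{2\sigma}\le L_t\le\frac3{2\sigma},\qquad\frac25\le-\sigma_t\le\frac32.
\end{equation}
In particular $\lambda$ decreases, $L$ increases, and
\begin{equation}\label{time}
t-t_0\le\frac52\sigma(t_0)\qquad\text{for}\quad0\le t_0\le t\le t_1.
\end{equation}

\subsection{Pointwise bounds}

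\begin{lemma}[Radiation and potentials]\label{lempoint}
On $[0,t_1]$,
\begin{gather}
\label{qsmall}|q|\lesssim\frac{1+\rho^2}L,\\
\label{eps}|\pa_r\e|+\frac{|\e|}r\lesssim1,\\
\label{Ubound}|U|\le C_0\quad\text{for}\quad r\ge\sqrt\lambda,\\
\label{source}|\cP h|\lesssim\frac1{\sigma L^{3/2}}\Big(\frac1\rho+\rho^2\Big).
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{boot}, $|q|\le L^{-2}\phi(y)(\frac32+\rho)$. With \eqref{phiL} this gives \eqref{qsmall}. It also gives $|q|\lesssim y^2$ for $y\le1$.

\step{1}{The radiation}
Let $w=\e/r$. The choice of $\lambda$ means that $w=0$ at $r=0$. Subtracting the equation for $Q$ from the definition of $q$, we get
\begin{equation}\label{ode}
\pa_r\e=aw+q,\qquad r\pa_rw=-(1-a)w+q,\qquad a=\int_0^1g'(Q(y)+s\e)\,ds.
\end{equation}
Note that $|a|\le1$ by \eqref{H}. Fix $c_0>0$ such that $g'\le0$ on $[\pi-2c_0,\pi+2c_0]$, and $y_0\ge1$ such that $Q(y_0)\ge\pi-c_0$. Since $a\le1$ and $|q|\lesssim\min\{1,y^2\}$, there is a constant $K>1$, depending only on $M$, with
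\[
|w(r)|\le\int_0^r|q(s)|\frac{ds}s<K\qquad\text{for}\quad r\le\lambda y_0.
\]
Suppose that $|w|=K$ at some point with $\lambda y_0\le r\le c_0/K$. There $|\e|\le c_0$, hence $a\le0$ and $r\pa_r|w|\le-K+1<0$. So there is no first such point, and $|w|<K$ for $r\le c_0/K$. For $r\ge c_0/K$ we simply have $|\pa_r\e|\le|q|+2\|g\|_{L^\infty}/r\lesssim1$. Thus $|w|\lesssim1$ everywhere, and \eqref{eps} follows from \eqref{ode}.

\step{2}{The potentials}
For $r\ge\sqrt\lambda$, \eqref{Qinf} and \eqref{eps} give $|u-\pi|\lesssim r+\lambda/r\lesssim r$. By \eqref{H}, the functions $W$, $W'$ and $g''$ vanish at $\pi$. Hence $|W(u)|\lesssim r^2$ and $|g''(u)|\lesssim r$, which proves \eqref{Ubound}.

For all $r>0$, the last two terms in the bracket of \eqref{eqh} are bounded by
\[
C\Big(\frac{|\e|}{r^2}+\frac{|q|}r\Big)\lesssim\frac1r=\frac1{\sqrt\sigma\,\rho}\le\frac1{\sigma L^{3/2}\rho},
\]
where we used \eqref{small}. The first term is $O(\sigma^{-1}L^{-3/2}(\rho^{-1}+\rho))$ by \eqref{canc} and \eqref{rates}. Multiplying by $|h|\lesssim1+\rho$ gives \eqref{source}.
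\end{proof}

\subsection{The barriers}

We use the maximum principle for $\cP$ in the following form.

\begin{lemma}[Maximum principle]\label{MP}
Let $c\in\RR$, and let $S$ be smooth on a rectangle $[t',t'']\times[0,r_1]$ with $[t',t'']\subset[0,t_1]$. Assume that
\[
\cP S>|\cP h|\ \text{ for } r>0,\qquad\pa_rS(t,0)<0,
\]
and that $|h-c|\le S$ on $\{t=t'\}\cup\{r=r_1\}$. Then $|h-c|\le S$ on the rectangle.
\end{lemma}

\begin{proof}
Suppose that $w=S\pm(h-c)$ has a negative minimum. It is not attained on $\{t=t'\}\cup\{r=r_1\}$. It is not attained at $r=0$ either, since $h$ is even and so $\pa_rw(t,0)<0$. At a minimum point we thus have $\pa_tw\le0$, $\pa_rw=0$ and $\pa_r^2w\ge0$. This contradicts $\cP w>0$.
\end{proof}

To absorb the singular term in \eqref{source} one would like to use $-r$ as a supersolution. For a general target we have no information on the sign of $1+2\omega$, so we replace $r$ by
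\[
R(t,r)=\lambda\psi(y).
\]
We have $\pa_tR=\lambda_t(\psi-y\psi')=O(rL_t)$. Hence, by \eqref{psi} and \eqref{rates},
\begin{equation}\label{R}
0\le R\le\|\psi'\|_{L^\infty}r,\qquad\pa_rR(t,0)>0,\qquad\cP R=-\frac1r+O\Big(\frac r\sigma\Big).
\end{equation}
The next proposition is the main estimate of the paper.

\begin{proposition}[Comparison for $h$]\label{comph}
Let $t_0\in[0,t_1]$, $c\in\RR$ and $\alpha,\beta\ge0$. If $|h(t_0,r)-c|\le\alpha+\beta r^2$ for all $r$, then for $t\in[t_0,t_1]$ and all $r$,
\begin{equation}\label{esth}
|h(t,r)-c|\le\alpha+\beta r^2+C\Big(\beta\sigma(t_0)+L(t_0)^{-1/2}+L(t)^{-3/2}\rho^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Consider
\[
B=L^{-3/2}\Big(\rho^2-\frac R{\sqrt\sigma}\Big)-C_1L^{-1/2}.
\]
From \eqref{rates}, \eqref{R} and $\cP r^2=-4-4\omega$ we compute
\[
\sigma\cP(\rho^2)\ge\frac25\rho^2-C,\qquad\sigma\cP\Big(-\frac R{\sqrt\sigma}\Big)\ge\frac1\rho-C\rho,\qquad\sigma\cP(-L^{-1/2})\ge\frac14L^{-3/2},
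\]
and $\sigma|\pa_tL^{-3/2}|\lesssim L^{-5/2}$. Therefore
\begin{equation}\label{PB}
\sigma L^{3/2}\,\cP B\ge\Big(\frac25-\frac CL\Big)\rho^2+\frac1\rho-C(1+\rho)+\frac{C_1}4\ge\frac14\Big(\frac1\rho+\rho^2\Big),
\end{equation}
once $C_1$ is fixed large enough and $\lambda^*$ is small. Since $0\le R/\sqrt\sigma\lesssim\rho$, we also have
\begin{equation}\label{Bsize}
-C_2L^{-1/2}\le B\le L^{-3/2}\rho^2.
\end{equation}
Now let $C_3=4+4\|\omega\|_{L^\infty}$ and
\[
S=\alpha+\beta\big(r^2+C_3(t-t_0)\big)+C_4\big(B+C_2L(t_0)^{-1/2}\big).
\]
By \eqref{PB} and \eqref{source}, $\cP S\ge C_4\cP B>|\cP h|$ if $C_4$ is large enough. By \eqref{R}, $\pa_rS(t,0)<0$. The inequality $|h-c|\le S$ holds at $t=t_0$ by \eqref{Bsize}. It also holds on $[t_0,t_1]$ for all large $r$, because $S$ grows quadratically and $|h|\le\frac32+\rho$. Lemma \ref{MP} gives $|h-c|\le S$ everywhere, and \eqref{esth} follows from \eqref{time} and \eqref{Bsize}.
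\end{proof}

Far from the origin it is better to work with $q$ itself.

\begin{lemma}[Comparison for $q$]\label{compq}
There is a constant $C_5$ with the following property. Let $t_0\in[0,t_1]$, $\alpha\ge C_5/L(t_0)$ and $\beta\ge0$. If $|q(t_0,r)|\le\alpha+\beta r^2$ for all $r$, then for $t\in[t_0,t_1]$ and all $r$,
\[
|q(t,r)|\le2\big(\alpha+\beta r^2+10\beta\sigma(t_0)\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\beta>0$. Let
\[
S=e^{C_0(t-t_0)}\big(\alpha+\beta r^2+4\beta(t-t_0)\big).
\]
We have $|q|\le S$ at $t=t_0$, and for large $r$. By \eqref{qsmall} this also holds in the region $\rho\le1$, if $C_5$ is large. In the region $\rho\ge1$ we have $r\ge\sqrt\lambda$, so $|U|\le C_0$, and by \eqref{eqq}
\[
(\pa_t-\Delta+U)(S\pm q)=(C_0+U)S\ge0.
\]
The usual maximum principle gives $|q|\le S$. We conclude with \eqref{time}, since $e^{5C_0\sigma(t_0)/2}\le2$ for small $\lambda^*$.
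\end{proof}

\section{Description of the singularity}

\subsection{Closing the bootstrap}\label{closing}

\begin{proof}[Proof of Proposition \ref{propboot}]
By \eqref{phiL},
\begin{equation}\label{hq}
|h|\le L|q|\qquad\text{for}\quad\rho\ge1.
\end{equation}
At $t=0$ and for $r\ge1$ we have $\rho\ge L$ by \eqref{small}, and so $|h-1|\le1+L/4\le L$. With \eqref{adm}, this shows that \eqref{boot} holds at $t=0$, and that
\begin{equation}\label{hinit}
|h(0,r)-1|\le\frac14+L(0)r^2\qquad\text{for all}\quad r\ge0.
\end{equation}

Assume that the solution is trapped on $[0,t_1]$, with $t_1\ge0$. We claim that \eqref{improved} holds there. We already know that $\lambda$ decreases. Lemma \ref{compq} with $t_0=0$, $\alpha=\frac14$ and $\beta=0$ gives $|q|\le\frac12$. Next we apply Proposition \ref{comph} to \eqref{hinit}. By \eqref{small}, $L(0)r^2\le L\sigma\rho^2\le L^{-2}\rho^2$ and $L(0)\sigma(0)\le L(0)^{-2}$. Hence, for small $\lambda^*$,
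\[
|h-1|\le\frac13+CL^{-3/2}\rho^2.
\]
For $\rho\le L$ the last term is at most $CL^{-1/2}\rho\le\frac34\rho$. For $\rho\ge L$, \eqref{hq} gives $|h-1|\le1+L/2\le\frac34\rho$. This proves the claim.

The functions $\pa_ru(t,0)$ and $q(t)\in L^\infty$ are continuous in time by Lemma \ref{cauchy}. So is $h(t)\in L^\infty$, because $h$ is continuous and tends to $0$ as $r\to+\infty$, locally uniformly in $t$. Since \eqref{improved} is strictly stronger than \eqref{boot}, the set of $t_1$ such that the solution is trapped on $[0,t_1]$ is open and closed in $[0,T)$. It contains $0$, so it is all of $[0,T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

In steps 1 to 6 we prove (i), (ii) and (iii) for every solution with admissible data. By Proposition \ref{propboot}, all the estimates of Section 3 hold on $[0,T)$. The open set is constructed in step 7.

\step{1}{Blow up in finite time}
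By \eqref{time}, $T\le\frac52\sigma(0)<+\infty$. By \eqref{grad} and \eqref{eps},
\begin{equation}\label{lip}
\|\nabla(v(t)-\cQ_{\lambda(t)})\|_{L^\infty}\lesssim1\qquad\text{on}\quad[0,T).
\end{equation}
Since $\nabla v$ cannot remain bounded, the decreasing function $\lambda$ tends to $0$ as $t\to T$. We integrate \eqref{rates} from $t$ to $T$ and use $|\log\sigma|=L-2\log L$ to get
\begin{equation}\label{sigmaT}
\frac25(T-t)\le\sigma(t)\le\frac32(T-t),\qquad\frac{L(t)}{|\log(T-t)|}\to1.
\end{equation}
This already gives the order of magnitude in \eqref{speed}. In steps 2 to 4 we show that $h(t,0)$ converges.

\step{2}{Limit at the parabolic scale}
For small $\tau>0$ let
\[
q_\tau(s,x)=|\log\tau|\;q(T+\tau s,\sqrt\tau|x|),\qquad h_\tau(s,x)=h(T+\tau s,\sqrt\tau|x|).
\]
Fix a compact subset of $\Omega=(-\infty,0)\times(\RR^2\setminus\{0\})$ and let $\tau\to0$. On this set $\rho$ and $1/\rho$ are bounded, by \eqref{sigmaT}. Hence $\phi(y)/L\to1$ by \eqref{phi} and \eqref{logy}, and $r=\rho L\sqrt\lambda\ge\sqrt\lambda$. From \eqref{improved}, \eqref{sigmaT}, \eqref{eqq} and \eqref{Ubound} we deduce that, uniformly on this set,
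\[
|h_\tau-1|\le\frac13+o(1),\qquad q_\tau=h_\tau+o(1),\qquad(\pa_s-\Delta)q_\tau=O(\tau).
\]
By the interior estimate (L1) of Appendix \ref{app}, along some sequence $\tau_n\to0$ the functions $q_{\tau_n}$ converge locally uniformly to a solution of the heat equation on $\Omega$ with values in $[\frac23,\frac43]$. By the Liouville theorem (L2), this solution is a constant $\kappa\in[\frac23,\frac43]$. Thus
\begin{equation}\label{limOmega}
h_{\tau_n}\to\kappa\quad\text{locally uniformly in}\quad\Omega.
\end{equation}

\step{3}{Propagation to the origin}
Let $t_n=T-\tau_n$ and fix a small $\delta>0$. On the rectangle $[t_n-\tau_n,t_n]\times[0,\delta\sqrt{\tau_n}]$ we have $\frac25\tau_n\le\sigma\le3\tau_n$ and $\rho\le2\delta$. So \eqref{improved} and \eqref{source} give
\[
|h-\kappa|\le1,\qquad|\cP h|\lesssim\frac{L^{-3/2}}{r\sqrt{\tau_n}}.
\]
On this rectangle consider
\[
S=\frac{t_n-t}{\tau_n}+(1+\|\psi'\|_{L^\infty})\delta-\frac R{\sqrt{\tau_n}}\ \ge\ \frac{t_n-t}{\tau_n}+\delta.
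\]
By \eqref{R}, $\pa_rS(t,0)<0$ and, for $\delta$ small and $n$ large,
\[
\cP S=-\frac1{\tau_n}+\frac1{r\sqrt{\tau_n}}+O\Big(\frac r{\tau_n^{3/2}}\Big)=\frac{1+O(\delta)}{r\sqrt{\tau_n}}>|\cP h|.
\]
We have $|h-\kappa|\le1\le S$ at $t=t_n-\tau_n$. For large $n$, \eqref{limOmega} gives $|h-\kappa|\le\delta\le S$ at $r=\delta\sqrt{\tau_n}$. Lemma \ref{MP} then yields $|h(t_n,r)-\kappa|\lesssim\delta$ for $r\le\delta\sqrt{\tau_n}$. As $\delta$ is arbitrarily small, this and \eqref{limOmega} show that
\begin{equation}\label{limorigin}
h(t_n,\sqrt{\tau_n}\,\cdot)\to\kappa\quad\text{locally uniformly in}\quad[0,+\infty).
\end{equation}

\step{4}{The blow up speed}
Let $\eta>0$. For large $n$ we have
\[
|h(t_n,r)-\kappa|\le\eta+\eta\frac{r^2}{\tau_n}\qquad\text{for all}\quad r\ge0.
\]
Indeed, for $r^2\le\tau_n/\eta$ this follows from \eqref{limorigin}. For $r^2\ge\tau_n/\eta$, \eqref{improved} bounds the left hand side by $\frac23+CL(t_n)^{-3/2}r^2/\tau_n\le\eta r^2/\tau_n$. We now apply Proposition \ref{comph} from the time $t_n$ and evaluate at $r=0$:
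\[
\sup_{t_n\le t<T}|h(t,0)-\kappa|\lesssim\eta+L(t_n)^{-1/2}.
\]
Hence $h(t,0)\to\kappa$ as $t\to T$. By \eqref{mod}, $\sigma_t\to-\kappa$, and so $\lambda L^2=\kappa(1+o(1))(T-t)$. With \eqref{sigmaT} this is \eqref{speed}.

\step{5}{Convergence of the radiation}
By \eqref{eps}, $u$ is bounded on $[0,T)\times[0,r_1]$ for each $r_1$. Interior regularity for \eqref{equ} then bounds all derivatives of $u$ on compact subsets of $\{r>0\}$ as $t\to T$. Hence $u(t)$ has a limit $u^*$ in $\cC^\infty_{\rm loc}(0,+\infty)$. Let $v^*=(g(u^*)\cos\theta,g(u^*)\sin\theta,z(u^*))$. Passing to the limit in \eqref{eps} and \eqref{lip}, we get
\begin{equation}\label{lipstar}
|u^*-\pi|\lesssim r,\qquad|\nabla v^*|\lesssim1.
\end{equation}

Let $\delta>0$ and $\zeta=1-\chi(|x|/\delta)$. Then
\[
(\pa_t-\Delta)(\zeta v)=\zeta A(v)(\nabla v,\nabla v)-2\nabla\zeta\cdot\nabla v-v\Delta\zeta=:F.
\]
The gradient $\nabla v$ is bounded in $L^2$ by the energy inequality, and $|\nabla v|\lesssim1+1/r$ by \eqref{lip}. Thus $F\in L^2((0,T),L^2)$, and the energy estimate (L3) gives $\nabla^2(\zeta v)\in L^2((0,T),L^2)$. Since this holds for every $\delta$, we have in fact $F\in L^2((0,T),H^1)$. A second application of (L3) shows that
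\begin{equation}\label{ext}
\nabla v(t)\to\nabla v^*\quad\text{in}\quad H^1(|x|>\delta)\qquad\text{for every}\quad\delta>0.
\end{equation}
With \eqref{lipstar} this gives $v^*\in\dot H^1$. Moreover $\nabla\cQ_{\lambda(t)}\to0$ in $L^2(|x|>\delta)$, while by \eqref{lip} and \eqref{lipstar}
\[
\|\nabla(v(t)-\cQ_{\lambda(t)}-v^*)\|_{L^2(|x|\le\delta)}\lesssim\delta.
\]
Letting $t\to T$ and then $\delta\to0$ proves \eqref{conv}.

\step{6}{Regularity of $v^*$}
Let $q^*=\pa_ru^*-g(u^*)/r$. For small $\tau$, \eqref{qsmall} allows us to apply Lemma \ref{compq} with $t_0=T-\tau$, $\alpha=C/L(t_0)$ and $\beta=\alpha/\sigma(t_0)$. In view of \eqref{sigmaT}, this gives
\begin{equation}\label{uptoT}
|q_\tau|\lesssim1\qquad\text{on}\quad[-1,0)\times\{\tfrac12\le|x|\le2\}.
\end{equation}
On this set $r^2\ge\tau/4\ge\sigma/L^2=\lambda$, so $(\pa_s-\Delta)q_\tau=O(\tau)$ by \eqref{Ubound}. By (L1), $|\nabla q_\tau|\lesssim1$ for $|x|=1$ and $-\frac12\le s<0$. We let $s\to0$ and write $r=\sqrt\tau$ to obtain
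\[
|\pa_rq^*(r)|\lesssim\frac1{r|\log r|}\qquad\text{for small}\quad r>0.
\]
For $x\ne0$, the normal part of $\Delta v^*$ is $-A(v^*)(\nabla v^*,\nabla v^*)$, which is bounded by \eqref{lipstar}. By \eqref{fact1} and \eqref{lipstar}, the tangential part has length
\[
\Big|\Delta u^*-\frac{f(u^*)}{r^2}\Big|=\Big|\pa_rq^*+\frac{1+g'(u^*)}rq^*\Big|\lesssim\frac1{r|\log r|}+r
\]
for small $r$. This is square integrable near $0$ for the measure $r\,dr$. Since $\nabla v^*$ is bounded, its flux through small circles tends to zero, so the distribution $\Delta v^*$ has no singular part at the origin. Together with \eqref{ext}, we conclude that $\Delta v^*\in L^2(\RR^2)$. This proves (iii).

\step{7}{The open set of initial data}
We first exhibit an admissible map. Let
\[
T_1(y)=\Lambda Q(y)\int_0^y\frac{\phi}{\Lambda Q}\,dx,\qquad\text{so that}\qquad T_1'-\frac ZyT_1=\phi.
\]
By \eqref{Qinf} and \eqref{phi}, $T_1$ is smooth and odd, and $|T_1|\lesssim y\phi$. For small $\lambda$, let $\bar v_0$ be the map with profile
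\[
Q(y)+\e,\qquad\e=\frac\lambda{L^2}\chi(r)T_1(y).
\]
This profile is smooth and odd, so $\bar v_0-\cQ_\lambda\in\cC_c^\infty$. Since $T_1=O(y^3)$ at $0$, its scale in the sense of \eqref{defh} is $\lambda$. For $r\le2$ we have $\phi(y)\lesssim L$, and hence
\begin{equation}\label{datum}
|\pa_r\e|+\frac{|\e|}r\lesssim\frac{\phi(y)}{L^2}\lesssim\frac1L.
\end{equation}
By Taylor's formula and \eqref{datum}, for $r\le2$,
\[
q=\pa_r\e-\frac{Z(y)}r\e+O\Big(\frac{\e^2}r\Big)=\frac{\phi(y)}{L^2}\Big[\chi(r)+O(|\chi'(r)|)+O\Big(\frac1L\Big)\Big],
\]
and $q=0$ for $r\ge2$. So $|q|\lesssim1/L$ everywhere, and $|h-1|\lesssim1/L$ for $r\le1$. Thus $\bar v_0$ is admissible for small $\lambda$. By \eqref{grad} and \eqref{datum}, $\|\bar v_0-\cQ_\lambda\|_{\dot H^1}\lesssim1/L$.

Next, admissibility is an open condition in $X\cap\cC^\infty_b$ for the $\cC^3_b$ norm. Indeed, $u\in\cC_b^3$ depends continuously on $v$ by Lemma \ref{cauchy}, and hence so does $\lambda$. The formulas
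\[
q(r)=\pa_ru(r)-\int_0^1(g\circ u)'(sr)\,ds,\qquad h(r)=\frac{L^2r^2}{\phi(r/\lambda)}\int_0^1(1-s)q''(sr)\,ds
\]
show that the same is true of $q\in\cC_b^2$ and of $h\in\cC([0,1])$.

By Lemma \ref{cauchy}(ii), the solution with data $\bar v_0$ is therefore still admissible at some small time $\bar t>0$. By Lemma \ref{cauchy}(iii), there is an open neighborhood $\mathcal O'$ of $\bar v_0$ in $X$, of diameter at most $1/L$, such that $v(\bar t\,)$ exists and is admissible for every $v_0\in\mathcal O'$. Steps 1 to 6 apply from the time $\bar t$. They give (i), (ii) and (iii), once $\lambda(t)$ is extended to $[0,\bar t\,]$ as a positive $\cC^1$ function.

Finally, these three properties and the $\dot H^1$ norm are invariant under scaling. The open set
\[
\mathcal O=\{v_0(\lambda\,\cdot):\ v_0\in\mathcal O'\}
\]
lies within $O(1/L)$ of $\cQ$ in $\dot H^1$, and contains $\bar v_0(\lambda\,\cdot)\in\cQ+\cC_c^\infty$. Since $\lambda$ is arbitrarily small, Theorem \ref{main} is proved. \qed

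\begin{remark}
The constant $\kappa$ can be read on the final profile. Steps 2 to 4 apply to a subsequence of any sequence $\tau_n\to0$, and they identify the limit as $\lim_{t\to T}h(t,0)$. So $q_\tau\to\kappa$ in $\Omega$ as $\tau\to0$. By \eqref{uptoT} and (L1), the $q_\tau$ are equicontinuous up to $s=0$ on $|x|=1$. Hence $2|\log r|\,q^*(r)\to\kappa$ as $r\to0$. Integrating $\pa_r(r(u^*-\pi))=rq^*+O(r^3)$, we find
\[
u^*(r)=\pi+\Big(\frac\kappa4+o(1)\Big)\frac r{|\log r|}\qquad\text{as}\quad r\to0.
\]
\end{remark}

\appendix

\section{Cauchy theory and linear estimates}\label{app}

We collect here the classical facts used above.

\begin{lemma}[Local theory]\label{cauchy}
For $v_0\in X$, \eqref{flow} has a unique maximal solution $v\in\cC([0,T),X)$, and the following holds for every $m\ge1$.

\noindent{\em (i)} The energy is nonincreasing. If $T<+\infty$, then $\sup_{t<T}\|\nabla v(t)\|_{L^\infty}=+\infty$.

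\noindent{\em (ii)} $v\in\cC((0,T),\cC_b^m)$. If $v_0\in\cC_b^\infty$, then $v\in\cC([0,T),\cC_b^m)$.

\noindent{\em (iii)} For $0<\bar t<T$, the flow at time $\bar t$ is defined near $v_0$ and is continuous from $X$ to $\cC_b^m$.

\noindent{\em (iv)} The profile of a map in $X\cap\cC_b^m$ extends to an odd function in $\cC_b^m(\RR)$, and it depends continuously on the map for the $\cC_b^m$ norms.
\end{lemma}

Items (i) to (iii) are the standard local theory of the semilinear system \eqref{flow}; see \cite[Chapter 15, \S\S1--2]{Taylor} for the method. Since $\nabla e^{t\Delta}$ has norm $O(t^{-1/2})$ on $L^2$ and on $L^\infty$, Duhamel's formula is a contraction for short times in $\cC_b^1$ and in $\{v\in\cC_b^1:\nabla v\in H^3\}$. The same formula gives smoothing, continuous dependence, and the persistence of higher norms while $\nabla v$ is bounded. The solution stays in $M$, and it keeps its symmetry by uniqueness.

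Two remarks adapt this theory to $X$. First, convergence in $X$ implies convergence in $\cC_b^1$. Indeed the gradients converge in $L^2\cap L^\infty$, the value at the origin is fixed, and the tails are controlled by
\[
\Big|\int_{u(r)}^\pi|g(s)|\,ds\Big|\le\frac1{4\pi}\int_{|x|\ge r}|\nabla v|^2.
\]
Second, let $\gamma=(g,0,z)$ and extend $u$ as an odd function. Then $v(x_1,0)=\gamma(u(x_1))$ for all $x_1\in\RR$. Since $\gamma$ is a smooth covering of the meridian, and $u'=\gamma'(u)\cdot\pa_1v$, this gives (iv).

\medskip
Besides the maximum principle, we use three properties of the heat equation in two dimensions; see \cite{LSU} for the estimates (L1) and (L3).

\medskip
\noindent(L1) \emph{Interior estimate.} Let $D'\Subset D\subset\RR^2$ be open and $s_0<s_1<s_2$. If $|w|+|(\pa_s-\Delta)w|\le1$ on $(s_0,s_2)\times D$, then $|\nabla w|$ and a H\"older norm of $w$ in $(s,x)$ are bounded on $[s_1,s_2)\times D'$ by a constant which depends only on these sets. Higher derivatives are estimated in the same way when the right hand side is more regular.

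\medskip
\noindent(L2) \emph{Liouville theorem.} A bounded solution of the heat equation on $(-\infty,0)\times(\RR^2\setminus\{0\})$ is constant. To see this, subtract on $[s_0,s_1]\times\{|x|\le1\}$ the bounded solution with the same initial and lateral values. By the maximum principle the difference is at most $\eta\log(1/|x|)$ in absolute value for every $\eta>0$, so the singularity is removable. Then (L1), rescaled to larger and larger cylinders, shows that the gradient vanishes.

\medskip
\noindent(L3) \emph{Energy estimate.} Let $T<+\infty$ and $j\in\{0,1\}$. If $w$ is bounded, $\nabla w(0)\in H^j$ and $(\pa_t-\Delta)w\in L^2((0,T),H^j)$, then $\nabla w\in\cC([0,T],H^j)\cap L^2((0,T),H^{j+1})$.

\end{document}
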